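\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\typ}{type}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
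\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the structure of nearly Gorenstein affine semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all nearly Gorenstein simplicial affine semigroups of dimension $d$ with fewer than $N(d)$ generators, where $N(d)\sim d^3/24$ is explicit: each of them is Gorenstein or the second Veronese subsemigroup of a Gorenstein semigroup. The number $N(d)$ is optimal for every odd $d\geq 3$. We deduce the least codimension of a non-Gorenstein example for every $d\geq5$, and we show that for $d\geq 12$ the Cohen-Macaulay type is at most $2d-2$ in all codimensions up to $d(d-1)$. We also prove that every $\QQ$-Gorenstein nearly Gorenstein local ring of dimension $d\geq2$ and codimension less than $\binom d2$ is Gorenstein.
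\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm)$ be a Cohen-Macaulay local or positively graded ring with a canonical module $\omega_R$. The images of all homomorphisms $\omega_R\to R$ generate an ideal $\tr(\omega_R)$, which cuts out the non-Gorenstein locus of $R$. Herzog, Hibi, and Stamate \cite{HHS} call $R$ nearly Gorenstein when $\fm\subseteq\tr(\omega_R)$. A basic source of examples is the Veronese construction: the Veronese subrings of a polynomial ring are nearly Gorenstein \cite{HHS}, and so are those of any standard graded nearly Gorenstein algebra, see \cite{Mi}. Cyclic quotient singularities provide further examples \cite{CS}.

Much of the work on these rings asks how large their Cohen-Macaulay type can be. Stamate \cite[Question 3.7]{St} asked for a bound in terms of the embedding dimension in the case of numerical semigroups. Such bounds were found for four generators in \cite{MS1} and for five generators in \cite{Mo,MS2}. Miyashita and Ozaki asked whether the type is at most the codimension, and proved this for level domains \cite{MO}. For simplicial affine semigroups of dimension $d$, the problem was taken up by Jafari, Strazzanti, and Zarzuela Armengou \cite{JSZ}. They showed that a nearly Gorenstein semigroup which is not Gorenstein has type at least $d$ and at least $2d-1$ generators, and that its type is at most three if its codimension is at most three.

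Our aim is to determine the semigroups themselves, in a range of codimensions that grows like $d^3$. Set
\[
N(d)=\frac{d\,(d^2+12d+11)}{24}\ \text{ if $d$ is odd},\qquad N(d)=\frac{d\,(d^2+12d+8)}{24}\ \text{ if $d$ is even}.
\]
We prove that, below this number of generators, the Veronese construction is the only source of examples. More precisely, a non-Gorenstein simplicial affine semigroup with fewer than $N(d)$ generators is nearly Gorenstein if and only if it is the even part of a Gorenstein $\ZZ/2$-graded semigroup generated by odd elements. Its type is then the number of generators of this Gorenstein semigroup. For every odd $d\geq3$ the statement fails at $N(d)$ generators.

This description has numerical consequences. The least codimension of a non-Gorenstein example is $\binom d2$ for odd $d\geq 3$ and $\binom{d+1}2$ for even $d\geq6$. For $d\geq12$, the type is at most $2d-2$ in every codimension up to $d(d-1)$; in particular, the question of Miyashita and Ozaki has a positive answer in this range. The lower bound $\binom d2$ is not special to semigroups. We prove it for all $\QQ$-Gorenstein local rings, and hence for all quotient singularities in characteristic zero.

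We do not decide in exactly which codimensions the type is bounded. Our method does not apply to numerical semigroups, and the classification has content only for $d\geq3$.

Our main tool is a semigroup version of the classical canonical cover, for which we refer to \cite{Si}. Two observations of \cite[Lemma 2.11]{JSZ} are also at the origin of our arguments: a relation involving each pair of extremal rays, and the disjointness of the factorizations attached to different rays.

The paper is organized as follows. In Section 1 we construct the canonical cover, define the index, and prove the quadratic bound, see Proposition \ref{pairs} and Theorem \ref{local}. In Section 2 we show that index at least three forces $N(d)$ generators, see Theorem \ref{cubic}. Section 3 treats index two and contains the classification and the bound for the type, see Theorem \ref{main}, followed by examples.

\section{The canonical cover}

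We fix a field $\KK$ and a simplicial affine semigroup $S$ of dimension $d\geq2$. Let $\ba_1,\dots,\ba_d$ be the smallest non-zero elements of $S$ on its extremal rays. We use them as coordinate vectors, so that $S\subseteq\QQ^d_{\geq0}$. Put $M=S\setminus\{\bo\}$ and $S_i=S+\ZZ\ba_i$. The minimal generators of $S$ are the elements of $M\setminus(M+M)$. Their number is $\edim(S)$, and $\codim(S)=\edim(S)-d$. We call $S$ Gorenstein or nearly Gorenstein when $\KK[S]$ is so; both notions include the Cohen-Macaulay property.

The \emph{support} $\supp(\bu)$ of a vector is the set of indices of its non-zero coordinates. A \emph{weight} is a linear form with positive coefficients. Let $H\subseteq\QQ^m_{\geq0}\setminus\{\bo\}$ have bounded denominators and meet every coordinate axis. Its \emph{Newton polyhedron} is $\conv(H)+\RR^m_{\geq0}$. The vertices of this polyhedron belong to $H$, and each bounded facet is the set where some weight attains its minimum. Projection from the origin maps the bounded faces to a polyhedral subdivision of the standard simplex.

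An \emph{$S$-ideal} is a non-empty subset $H$ of a translate of $S$ in $\QQ^d$ with $H+S\subseteq H$. We set $H^{-1}=\{\bz\in\QQ^d:\bz+H\subseteq S\}$. If $\KK[S]$ is Cohen-Macaulay, its graded canonical module is $\KK[\omega_S]$ for an $S$-ideal $\omega_S$, unique up to translation, and its trace is $\KK[\omega_S+\omega_S^{-1}]$, see \cite[Section 1]{JSZ}. The number of minimal generators of $\omega_S$ is $\typ(S)$. Thus $S$ is nearly Gorenstein and not Gorenstein exactly when $\KK[S]$ is Cohen-Macaulay and
\[
\omega_S+\omega_S^{-1}=M.
\]

\begin{lemma}\label{tworays}
Let $\KK[S]$ be Cohen-Macaulay, and let $H$ be $S$ or a translate of $\omega_S$. Then $H=(H+\ZZ\ba_i)\cap(H+\ZZ\ba_j)$ whenever $i\neq j$.
\end{lemma}

\begin{proof}
If $\bu$ lies in the intersection, then $\bu+l\ba_i,\bu+l\ba_j\in H$ for some $l>0$. The monomials $\bx^{l\ba_i},\bx^{l\ba_j}$ form a regular sequence on the maximal Cohen-Macaulay module $\KK[H]$. Hence $\bx^{l\ba_j}\bx^{\bu+l\ba_i}=\bx^{l\ba_i}\bx^{\bu+l\ba_j}$ gives $\bx^{\bu+l\ba_i}\in\bx^{l\ba_i}\KK[H]$, that is, $\bu\in H$.
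\end{proof}

From here to Proposition \ref{pairs} we assume that $S$ is nearly Gorenstein and not Gorenstein. We first move $\omega_S$ to a preferred position.

\begin{lemma}\label{position}
There is a unique translate $\Omega$ of $\omega_S$ which lies in $\QQ^d_{\geq0}$ and meets every axis. The $S$-ideal $\Omega^{-1}$ has the same two properties. If $\bw_i$ and $\bz_i$ are the smallest elements of $\Omega$ and $\Omega^{-1}$ on the $i$-th axis, then
\[
\bw_i+\bz_i=\ba_i\qquad\text{and}\qquad \Omega+\ZZ\ba_i=\bw_i+S_i .
\]
\end{lemma}

\begin{proof}
Write $\ba_i=\bw_i'+\bz_i'$ with $\bw_i'\in\omega_S$ and $\bz_i'\in\omega_S^{-1}$. The elements $\bw_i'+\bz_j'$ and $\bw_j'+\bz_i'$ of $S$ add up to $\ba_i+\ba_j$. So they are supported in $\{i,j\}$, and the same holds for $\bw_i'-\bw_j'=\bw_i'+\bz_j'-\ba_j$. Therefore the $l$-th coordinate of $\bw'_i$ has the same value $c_l$ for all $i\neq l$.

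Put $\bc=(c_1,\dots,c_d)$ and $\Omega=\omega_S-\bc$. Then $\Omega+\Omega^{-1}=M$, and the vectors $\bw_i=\bw_i'-\bc\in\Omega$ and $\bz_i=\bz_i'+\bc\in\Omega^{-1}$ lie on the $i$-th axis. Let $\bw\in\Omega$. Since $\bw+\bz_i\in M$ for all $i$ and $d\geq 2$, all coordinates of $\bw$ are non-negative. The same inclusion gives $\bw\in\bw_i+S_i$, which proves the last formula. If $\bw$ is on the $i$-th axis, then $\bw+\bz_i$ is at least $\ba_i$, so $\bw$ is at least $\bw_i$. The claims on $\Omega^{-1}$ follow in the same way. Finally, $\Omega$ is unique because every coordinate has minimum zero on it.
\end{proof}

We write $\bw_i=\theta_i\ba_i$ and $\bz_i=(1-\theta_i)\ba_i$. An element of $S_i$ on the $i$-th axis has a positive multiple in $\ZZ\ba_i$, so it is invertible in $S_i$. Hence the integers $k$ such that $k\bw_i\in S_i$ for all $i$ form a non-zero subgroup $n\ZZ$ of $\ZZ$, where $n>0$. The sets
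\[
G_k=\bigcap_{i=1}^d\,(k\bw_i+S_i),\qquad k\in\ZZ,
\]
satisfy $G_k+G_l\subseteq G_{k+l}$ and $G_{k+n}=G_k$.

\begin{definition}
The integer $n$ is the \emph{index} of $S$, and the semigroup
\[
G=\{(\bu,k\bmod n):\bu\in G_k\}\subseteq\QQ^d\times\ZZ/n
\]
is its \emph{canonical cover}. The second component of an element of $G$ is its \emph{degree}. Supports, coordinates, and weights always refer to the first component.
\end{definition}

\begin{proposition}\label{cover}
The following statements hold.
\begin{enumerate}
\item $G_k=(k\bw_i+S_i)\cap(k\bw_j+S_j)$ whenever $i\neq j$. Moreover $G_0=S$, $G_1=\Omega$, and $G_{-1}=\Omega^{-1}$.
\item Every $G_k$ lies in $\QQ^d_{\geq0}$, and $\bo\in G_k$ only if $n$ divides $k$. Moreover $n\geq2$ and $0<\theta_i<1$ for all $i$.
\item If $n=2$, then $\theta_i=1/2$ for all $i$. If $n\geq3$, then $\theta_i=1/2$ for at most one $i$.
\end{enumerate}
\end{proposition}

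\begin{proof}
(1) By periodicity we may assume $k\geq0$. Let $\bu$ belong to the right hand side and let $l$ be any index. Since $\bz_l$ lies in both $-\bw_i+S$ and $-\bw_j+S$, we have $\bu+k\bz_l\in S_i\cap S_j=S$. Thus $\bu\in k\bw_l+S_l$, and $\bu\in G_k$. Lemmas \ref{tworays} and \ref{position} give $G_0=S$ and $G_1=\Omega$. Then $G_{-1}+\Omega\subseteq S$, while $\Omega^{-1}\subseteq-\bw_i+S$ for all $i$. So $G_{-1}=\Omega^{-1}$.

(2) The $l$-th coordinate is non-negative on $k\bw_i+S_i$ for $i\neq l$. If $\bo\in G_k$, then $-k\bw_i\in S_i$ for all $i$, so $n$ divides $k$. As $S$ is not Gorenstein, $G_1\neq G_0$ and $n\geq2$. Hence $\bw_i\neq\bo$ and $\bz_i\neq\bo$.

(3) If $n=2$, then $\Omega=\Omega^{-1}$ and $\bw_i=\bz_i$ for all $i$. Conversely, suppose $\theta_i=\theta_j=1/2$ with $i\neq j$. Then (1) gives $G_1=G_{-1}$, so $2\bw_l=\ba_l$ for all $l$, and $n=2$.
\end{proof}

We identify $S$, $\Omega$, and $\Omega^{-1}$ with the sets of elements of $G$ of degree $0$, $1$, and $-1$. The group generated by $G$ may have torsion, and the second part of the next lemma keeps it under control.

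\begin{lemma}\label{disjoint}
Let $A$ and $B$ be disjoint subsets of $\{1,\dots,d\}$. Let $\bg,\bg'\in G$ be supported in $A$, and let $\bh,\bh'\in G$ be supported in $B$.
\begin{enumerate}
\item If $\bu\in\QQ^d\times\ZZ/n$ satisfies $\bu+\bg\in G$ and $\bu+\bh\in G$, then $\bu\in G$.
\item If $\bg+\bh=\bg'+\bh'$, then $\bg=\bg'$ and $\bh=\bh'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $\bg$ and $\bh$ by multiples, we may assume that $\bg=\sum_{i\in A}l_i\ba_i$ and $\bh=\sum_{j\in B}l_j\ba_j$ with $l_i,l_j\in\NN$. We use induction on $|A|+|B|$. The claim is trivial if one set is empty, and it follows from Proposition \ref{cover}(1) if $|A|=|B|=1$. Suppose that, say, $|A|\geq2$, and pick $i\in A$. The induction hypothesis for $A\setminus\{i\}$ and $B$ gives $\bu+l_i\ba_i\in G$. The one for $\{i\}$ and $B$ then gives $\bu\in G$.

(2) The element $\bu=\bg'-\bg=\bh-\bh'$ has empty support, and it lies in $G$ by (1). So it is zero by Proposition \ref{cover}(2).
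\end{proof}

\begin{proposition}\label{pairs}
For all $i\neq j$, the element $\bw_i+\bz_j$ is a sum of minimal generators of $S$ with support $\{i,j\}$. In particular, $\codim(S)\geq\binom d2$.
\end{proposition}

\begin{proof}
Both non-zero coordinates of $\bw_i+\bz_j\in M$ are less than one, so none of its summands in $M$ lies on an axis.
\end{proof}

We close the section by extending this bound beyond semigroups; the later sections do not depend on the extension. We write $\mu$ for the minimal number of generators. For related bounds on products and powers of graded ideals, see \cite{HMZ}.

\begin{lemma}\label{product}
Let $(A,\fn)$ be a Noetherian local ring of dimension at least $h$, and let $I$ and $J$ be $\fn$-primary ideals. Then $\mu(IJ)\geq\binom{h+1}2$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. We may assume that $A/\fn$ is infinite. Let $z_1,\dots,z_m$, with $m=\dim A\geq h$, be a system of parameters generating a reduction of $J$. Put $B=A[z_2/z_1,\dots,z_m/z_1]\subseteq A[1/z_1]$. By the analytic independence of parameters, $B/\fn B$ is a polynomial ring over $A/\fn$ in the classes of $z_2/z_1,\dots,z_m/z_1$. Choose a minimal prime $\fp\subseteq\fn B$ of $B$ and a valuation ring $V$ dominating $(B/\fp)_{\fn B}$. Then $\fn V\neq V$ and $JV=z_1V\neq0$. Moreover, $JV$ is generated by $\sum c_iz_i$ whenever some $c_i\in A$ is a unit.

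The ideal $IV$ contains a power of $z_1$, so $IV=xV\neq0$ for some $x\in I$. Each element $x\sum c_iz_i$ as above generates $IJV$, and therefore does not lie in $\fn IJ$. So $xz_1,\dots,xz_m$ are linearly independent in $IJ/\fn IJ$. They vanish in $A/xA$, which has dimension at least $h-1$. Hence $\mu(IJ)\geq m+\mu(IJ\cdot A/xA)\geq h+\binom h2$.
\end{proof}

A Cohen-Macaulay local ring with a canonical module, Gorenstein in codimension one, is \emph{$\QQ$-Gorenstein} if some positive reflexive power of its canonical module is free.

\begin{theorem}\label{local}
Let $(R,\fm)$ be a $\QQ$-Gorenstein local ring of dimension $d\geq2$. If $R$ is nearly Gorenstein and not Gorenstein, then $\mu(\fm)\geq\binom{d+1}2$.
\end{theorem}

\begin{proof}
We identify $\omega_R$ with a fractional ideal $\omega$, so that $\omega\omega^{-1}=\fm$ by \cite[Lemma 1.1]{HHS}. In particular, $\omega$ is invertible on the punctured spectrum. For $k\in\ZZ$, let $\omega^{(k)}$ be the module of sections of its $k$-th power on the punctured spectrum. Since $R$ and $\omega$ have depth at least two, these are the reflexive powers of $\omega$, and $\omega^{(1)}=\omega$. By hypothesis $\omega^{(n)}=fR$ for some $n>0$. The ring
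\[
A=\Big(\bigoplus_{k\in\ZZ}\omega^{(k)}T^k\Big)\Big/(fT^n-1)
\]
is isomorphic to $\bigoplus_{k=0}^{n-1}\omega^{(k)}$ as an $R$-module. So it is a finite extension of $R$, and it has a maximal ideal $\fn$ of height $d$.

Let $I$ and $J$ be the ideals of $A$ generated by $\omega T$ and $\omega^{-1}T^{-1}$. Then $IJ=\fm A$. The powers $I^n$ and $J^n$ are extended from the ideals $f^{-1}\omega^n$ and $f(\omega^{-1})^n$ of $R$. These are proper, because otherwise $\omega$ or $\omega^{-1}$ would be invertible and $R$ would be Gorenstein. Therefore $IA_\fn$ and $JA_\fn$ are primary to the maximal ideal, and Lemma \ref{product} gives $\mu(\fm)\geq\mu(IJA_\fn)\geq\binom{d+1}2$.
\end{proof}

The $\QQ$-Gorenstein hypothesis is needed: the $2\times2$ minors of a generic $2\times3$ matrix define a nearly Gorenstein ring of type two, dimension four, and embedding dimension six.

\section{Semigroups of index at least three}

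In this section $S$ is nearly Gorenstein, not Gorenstein, and of index $n\geq3$. We divide the indices according to whether $\theta_i\leq1/2$ or $\theta_i>1/2$, and we look for generators supported on two or three indices of the same kind. We only use the equality $\Omega+\Omega^{-1}=M$ and the properties of $G$ proved above. These are preserved when we exchange $\Omega$ with $\Omega^{-1}$, replace $\theta_i$ by $1-\theta_i$, and change the sign of the degree. So it is enough to treat indices with $\theta_i\leq1/2$.

\begin{lemma}\label{two}
If $i\neq j$ and $\theta_i,\theta_j\leq1/2$, then at least two minimal generators of $S$ have support $\{i,j\}$.
\end{lemma}

\begin{proof}
Otherwise $\bw_i+\bz_j$ and $\bz_i+\bw_j$ are multiples of one generator, by Proposition \ref{pairs}. Then $\theta_i\theta_j=(1-\theta_i)(1-\theta_j)$, so $\theta_i=\theta_j=1/2$. This contradicts Proposition \ref{cover}(3).
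\end{proof}

Three indices require more work. In the next two lemmas we assume, for a contradiction, that
\begin{equation}\label{assumption}
\theta_1,\theta_2,\theta_3\leq\tfrac12\quad\text{and no minimal generator of $S$ has support $\{1,2,3\}$.}
\end{equation}
Until the end of the proof of Proposition \ref{three}, we only consider elements of $G$ supported in $\{1,2,3\}$. Their summands are again supported in $\{1,2,3\}$. For a weight $v$ on $\RR^3$, let $p(v)$ and $q(v)$ be the least weights of such elements in $\Omega$ and in $\Omega^{-1}$. Both are positive. Every element of $M=\Omega+\Omega^{-1}$ has weight at least $p(v)+q(v)$, so \eqref{assumption} implies
\begin{equation}\label{heavy}
v(\bb)\geq2p(v)+2q(v)\qquad\text{for all }\bb\in S\text{ with }\supp(\bb)=\{1,2,3\}.
\end{equation}

\begin{lemma}\label{weight}
Under \eqref{assumption}, there is a weight $v$ with $v(\bz_1)=v(\bz_2)=v(\bz_3)=q(v)$.
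\end{lemma}

\begin{proof}
Let $Q\subseteq\RR^3$ be the Newton polyhedron of the elements of $\Omega^{-1}$ under consideration. Its vertices on the axes are $\bz_1,\bz_2,\bz_3$. Let $F$ be a bounded facet of $Q$, cut out by the weight $v$, and choose $\by\in\Omega$ with $v(\by)=p(v)$. We make three observations.

(a) No vertex $\bz$ of $F$ has support $\{1,2,3\}$. Otherwise $\by+\bz$ violates \eqref{heavy}.

(b) The sets $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ are not all supports of vertices of $F$. Otherwise, pick $k\in\supp(\by)$ and a vertex $\bz$ with support $\{1,2,3\}\setminus\{k\}$. Again $\by+\bz$ violates \eqref{heavy}.

(c) If a vertex $\bz$ of $F$ has support $\{1,2,3\}\setminus\{k\}$, then $\bz_k\notin F$. Indeed, \eqref{heavy} applied to $\bw_k+\bz$ gives $v(\bw_k)>q(v)$, and $v(\bz_k)\geq v(\bw_k)$ because $\theta_k\leq1/2$.

By (a), the bounded facets of $Q$ project to a subdivision of a triangle into polygons having all their vertices on its boundary. The dual graph of such a subdivision is a tree. The polygons that meet a given closed side of the triangle form a subtree. Any two of these three subtrees share a polygon containing a corner. Pairwise intersecting subtrees of a tree have a common node, so some bounded facet $F$ has a vertex on each of the three coordinate planes.

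Suppose that this $F$ has a vertex outside the axes, say with support $\{1,2\}$. Then $F$ cannot contain both $\bz_1$ and $\bz_2$, as it has at most two vertices on a coordinate plane. Say $\bz_1\notin F$. We also have $\bz_3\notin F$ by (c), so $F$ has a vertex with support $\{1,3\}$. Then $\bz_2\notin F$ by (c), so $F$ has a vertex with support $\{2,3\}$. This contradicts (b). Hence the vertices of $F$ are $\bz_1,\bz_2,\bz_3$.
\end{proof}

We call an element of $G$ \emph{axial} if it has degree $1$ or $-1$ and its support has one element.

\begin{lemma}\label{axial}
Under \eqref{assumption}, every minimal generator of $S$ supported in $\{1,2,3\}$ is a sum of axial elements in $G$.
\end{lemma}

\begin{proof}
Such a generator has at most two non-zero coordinates and lies in $\Omega+\Omega^{-1}$. So it suffices to prove the claim for the elements $\bg\in G$ of degree $\pm1$ with $|\supp(\bg)|\leq2$. Let $v$ be the weight of Lemma \ref{weight}. Only finitely many elements have weight below a given bound, so we may use induction on $v(\bg)$.

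If $\bg$ is not axial, we may assume $\supp(\bg)=\{1,2\}$. Let $\bh\in\{\bw_3,\bz_3\}$ have degree opposite to that of $\bg$. Then $v(\bh)\leq v(\bz_3)=q(v)$. By \eqref{assumption}, $\bg+\bh$ is a sum of $s\geq2$ minimal generators of $S$. Hence it is a sum of $s$ elements of degree $1$ and $s$ elements of degree $-1$, each with at most two non-zero coordinates. If we remove one of these $2s$ terms, the remaining ones have total weight greater than $q(v)$. So each term has weight less than $v(\bg)+v(\bh)-q(v)\leq v(\bg)$.

By induction, $\bg+\bh=\bg_1+\bg_2+\bg_3$, where $\bg_j$ is a sum of axial elements on the $j$-th axis. Lemma \ref{disjoint}(2) gives $\bg=\bg_1+\bg_2$.
\end{proof}

\begin{proposition}\label{three}
If $i,j,k$ are distinct and $\theta_i,\theta_j,\theta_k\leq1/2$, then some minimal generator of $S$ has support $\{i,j,k\}$.
\end{proposition}

\begin{proof}
Suppose not, and renumber the indices so that \eqref{assumption} holds. By Proposition \ref{cover}(3) we may assume $\theta_1<1/2$. If $n\neq4$, choose positive integers $u_1,u_2,u_3<n/2$ with sum $n$. If $n=4$, take $(u_1,u_2,u_3)=(2,1,1)$. The element
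\[
\bb=u_1\bw_1+u_2\bw_2+u_3\bw_3\in G
\]
has degree zero and support $\{1,2,3\}$. So it is a sum of at least two minimal generators of $S$. Write each of them as a sum of axial elements, using Lemma \ref{axial}. By Lemma \ref{disjoint}(2), the terms on the $j$-th axis add up to $u_j\bw_j$ in $G$.

Suppose that $\alpha_j$ of these terms have degree $1$ and $\beta_j$ have degree $-1$. Comparing $j$-th coordinates and degrees, we obtain
\[
\alpha_j\theta_j+\beta_j(1-\theta_j)\leq u_j\theta_j,\qquad \alpha_j-\beta_j\equiv u_j\pmod n.
\]
The inequality gives $\alpha_j+\beta_j\leq u_j$. So $u_j-\alpha_j+\beta_j$ is a multiple of $n$ between $0$ and $2u_j$. It can be non-zero only if $n=4$, $j=1$, and $\beta_1=2$, and this is excluded by $\theta_1<1/2$. Hence $\alpha_j=u_j$ and $\beta_j=0$ for all $j$.

Thus there are exactly $n$ axial terms, all of degree $1$. Each generator in the decomposition of $\bb$ is the sum of a non-empty proper subfamily of them. It therefore has non-zero degree, a contradiction.
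\end{proof}

\begin{theorem}\label{cubic}
Let $S$ be nearly Gorenstein, not Gorenstein, and of index at least three. Let $a$ be the number of indices with $\theta_i\leq1/2$, and put $b=d-a$. Then
\[
\edim(S)\geq ab+\binom{a+2}3+\binom{b+2}3\geq N(d).
\]
\end{theorem}

\begin{proof}
We count minimal generators by their supports. By Lemma \ref{two} and Proposition \ref{three}, at least $a+2\binom a2+\binom a3=\binom{a+2}3$ of them are supported on the indices with $\theta_i\leq1/2$. By symmetry, at least $\binom{b+2}3$ are supported on the other indices. Proposition \ref{pairs} gives $ab$ more, one for each mixed pair.

Replacing $(a,b)$ by $(a+1,b-1)$ changes the middle expression by $\binom{a+1}2-\binom b2$. So its minimum is attained at $a=\lfloor d/2\rfloor$, where it equals $N(d)$.
\end{proof}

\begin{example}\label{third}
Let $a+b=d\geq2$ with $a\not\equiv b\pmod3$. Define $\chi\colon\NN^d\to\ZZ/3$ by sending the first $a$ unit vectors to $1$ and the others to $-1$, and put $S=\chi^{-1}(0)$. This is a normal simplicial semigroup. By \cite[Theorem 6.3.5]{BH}, $\KK[S]$ is Cohen-Macaulay and $\omega_S$ is the set of interior points of $S$, a translate of $\chi^{-1}(b-a)$. Since $\chi^{-1}(1)+\chi^{-1}(-1)=M$, the semigroup $S$ is nearly Gorenstein. It is not Gorenstein, since $\chi^{-1}(b-a)$ meets every axis and does not contain $\bo$. Every $\theta_i$ is $1/3$ or $2/3$, so the index is three.

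The ring $\KK[S]$ is minimally generated by the cubic monomials in each of the two groups of variables and by the $ab$ mixed quadratic monomials. Taking $b=a+1$, we get exactly $N(d)$ generators for odd $d$. Taking $b=a+2$, we get $N(d)+d/2$ generators for even $d$.
\end{example}

\section{Nearly Gorenstein semigroups with small codimension}

By Theorem \ref{cubic}, it remains to understand index two. Here the canonical cover is Gorenstein, and the construction can be reversed.

\begin{definition}
An \emph{oddly generated semigroup} of dimension $d$ is a submonoid $G$ of $\QQ^d_{\geq0}\times\ZZ/2$ generated by finitely many elements $(\bu,1)$ with $\bu\neq\bo$, including one on each axis. It is \emph{Gorenstein} if $\KK[G]$ is Gorenstein, and $\edim(G)$ is the number of its minimal generators. Its elements of degree zero form a simplicial affine semigroup $G^{(2)}$ of dimension $d$, the \emph{second Veronese subsemigroup} of $G$.
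\end{definition}

As before, the group generated by $G$ may contain an element of order two.

\begin{proposition}\label{veronese}
Let $d\geq2$.
\begin{enumerate}
\item If $S$ is nearly Gorenstein, not Gorenstein, and of index two, then its canonical cover $G$ is a Gorenstein oddly generated semigroup, $S=G^{(2)}$, and $\typ(S)=\edim(G)$.
\item If $G$ is a Gorenstein oddly generated semigroup, then $G^{(2)}$ is nearly Gorenstein. If $G^{(2)}$ is not Gorenstein, then it has index two and canonical cover $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\Omega=\Omega^{-1}$, so $M=\Omega+\Omega$. Hence the minimal generators of $G$ are the elements of $\Omega\setminus(\Omega+M)$, and there are $\typ(S)$ of them. Put $R=\KK[S]$ and $\omega=\KK[\Omega]$. The ring $\KK[G]=R\oplus\omega$ is Cohen-Macaulay, with canonical module $\Hom_R(\KK[G],\omega)$, see \cite[Theorem 3.3.7]{BH}. Let $\pi\colon\KK[G]\to\omega$ be the projection. The $\KK[G]$-linear map $f\mapsto f\cdot\pi$ is the direct sum of the natural isomorphisms $R\to\Hom_R(\omega,\omega)$ and $\omega\to\Hom_R(R,\omega)$. So the canonical module of $\KK[G]$ is free.

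(2) Put $S=G^{(2)}$ and $R=\KK[S]$, and let $H$ be the set of odd elements of $G$. The ring $R$ is a direct summand of its finite extension $\KK[G]$, so it is Cohen-Macaulay. The canonical module $\Hom_R(\KK[G],\omega_R)$ of $\KK[G]$ is free on one homogeneous generator, and its even part is $\omega_R$. Hence $\omega_S$ is a translate of $S$ or of $H$, according to the parity of this generator. In the first case $S$ is Gorenstein. In the second case $S$ is nearly Gorenstein, because $H+H=M$.

If $S$ is not Gorenstein, then $\Omega=H$ by Lemma \ref{position}. Write $\ba_i=\bh+\bh'$ with $\bh,\bh'\in H$. Both $2\bh$ and $2\bh'$ lie in $M$ on the $i$-th axis, so $\bh=\bh'=\ba_i/2$, and no element of $H$ on this axis is smaller. Thus $\theta_i=1/2$ for all $i$. The index is two, and the canonical cover is $G$.
\end{proof}

To bound the type, we must show that many generators of $G$ force many generators of $G^{(2)}$. The difficulty is that a sum of two generators of $G$ may also be a sum of four or more.

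\begin{proposition}\label{count}
Let $S$ be nearly Gorenstein, not Gorenstein, and of index two. Then $\typ(S)=d+k$ with $k\geq0$. If $k=0$, then $S$ is isomorphic to the second Veronese subsemigroup of $\NN^d$. If $k\geq1$, then
\[
\codim(S)\geq\binom d2+1+\sum_{i=1}^{k}\max\{d-i,0\}.
\]
\end{proposition}

\begin{proof}
The elements $\bw_1,\dots,\bw_d$ are minimal generators of the canonical cover $G$, and there are $k$ others. The case $k=0$ is clear, so let $k\geq1$.

Let $v$ be a weight cutting out a bounded facet of the Newton polyhedron of $\Omega$, scaled so that its minimum on $\Omega$ is $1$. The elements of $\Omega$ of weight $1$ are minimal generators of $G$, and they span $\QQ^d$. Put $J=\{j:v(\bw_j)=1\}$ and $s=d-|J|$. Extend $\{\bw_j:j\in J\}$ to a basis $C$ of $\QQ^d$ consisting of elements of $\Omega$ of weight $1$. Let $C'$ be the set of the $s$ added elements; it contains no $\bw_l$. Let $\by_1,\dots,\by_{k-s}$ be the minimal generators of $G$ outside $C'\cup\{\bw_1,\dots,\bw_d\}$, listed by non-decreasing weight.

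We will use the following consequence of Lemma \ref{disjoint}(1). If $\by$ and $\bg$ are minimal generators of $G$ and $j\neq l$, then
\begin{equation}\label{common}
\by+\bw_j-\bg\in G\ \text{ and }\ \by+\bw_l-\bg\in G\quad\Longrightarrow\quad\bg=\by.
\end{equation}
Taking $\bg=\bw_l$, we see that
\begin{equation}\label{noray}
\by_i+\bw_j-\bw_l\notin G\qquad\text{for all $i$ and all }l\neq j.
\end{equation}
We now exhibit three disjoint families of minimal generators of $S$.

\emph{First family.} The $\binom{d+1}2$ sums of two elements of $C$ are distinct. They have weight $2$, the least weight in $M$, so they are minimal generators.

\emph{Second family.} Let $\{l,j\}$ be a set of one or two indices with $l\notin J$. We claim that some minimal generator of $S$ with support $\{l,j\}$ has the form $\bw_l+\bg$ with $\bg\in\Omega$. If $j=l$, take $\ba_l=2\bw_l$. If $j\neq l$, consider the Newton polygon of the elements of $\Omega$ supported in $\{l,j\}$, and let $\bg$ be the other end of its bounded edge at $\bw_l$. For the weight cutting out this edge, $\bw_l+\bg$ has least weight among the elements of $M$ in this coordinate plane. This proves the claim.

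We choose one such generator for each set $\{l,j\}$. They have different supports, and none is in the first family because $v(\bw_l)>1$. Their number is
\[
\binom{d+1}2-\binom{d-s+1}2=\sum_{i=1}^s(d-i+1).
\]

\emph{Third family.} By \eqref{noray}, the elements $\by_i+\bw_j$ with $1\leq i\leq k-s$ and $j\in J$ are distinct, and none is in the second family. Fix $i$. Call $j\in J$ \emph{bad} if $\by_i+\bw_j$ is in the first family or is not a minimal generator of $S$. For each bad $j$, choose a factorization $U_j$ of $\by_i+\bw_j$ into minimal generators of $G$ which consists of two elements of $C$ or has at least four terms.

Neither $\by_i$ nor $\bw_j$ occurs in $U_j$, since otherwise the rest of $U_j$ would consist of the other one. No other $\bw_l$ occurs, by \eqref{noray}. If $U_j$ has at least four terms, each has weight at most $v(\by_i)+1-3<v(\by_i)$. So every term of $U_j$ lies in $C'\cup\{\by_1,\dots,\by_{i-1}\}$.

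By \eqref{common}, the factorizations $U_j$ for different $j$ have no common term. Hence at most $i-1$ of them involve some of $\by_1,\dots,\by_{i-1}$. At most one involves only elements of $C'$, because $\bw_j-\bw_{j'}$ is not in the span of $C'$ for distinct $j,j'\in J$. So at most $i$ indices are bad, and at most $i-1$ if $s=0$. The elements $\by_i+\bw_j$ with $j$ not bad form the third family.

Adding the three families, we obtain
\[
\edim(S)\geq\binom{d+1}2+
\begin{cases}
\sum_{i=1}^{k}\max\{d-i+1,0\}&\text{if }s=0,\\[3pt]
\sum_{i=1}^{s}(d-i+1)+\sum_{i=s+1}^{k}\max\{d-i,0\}&\text{if }s\geq1.
\end{cases}
\]
In both cases the stated inequality follows.
\end{proof}

We can now put the two cases together.

\begin{theorem}\label{main}
Let $S$ be a simplicial affine semigroup of dimension $d\geq2$ which is not Gorenstein, and assume that $\edim(S)<N(d)$.
\begin{enumerate}
\item $S$ is nearly Gorenstein if and only if $S\cong G^{(2)}$ for a Gorenstein oddly generated semigroup $G$. In this case $G$ is the canonical cover of $S$ and $\typ(S)=\edim(G)$.
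\item If $S$ is nearly Gorenstein and $\codim(S)\leq d(d-1)$, then $d\leq\typ(S)\leq2d-2$.
\end{enumerate}
In particular, for $d\geq12$ every nearly Gorenstein simplicial affine semigroup of dimension $d$ and codimension at most $d(d-1)$ has type at most $2d-2$.
\end{theorem}

\begin{proof}
If $S$ is nearly Gorenstein, then it has index two by Theorem \ref{cubic}. So (1) follows from Proposition \ref{veronese}. If moreover $\typ(S)\geq2d-1$, then Proposition \ref{count} gives
\[
\codim(S)\geq\binom d2+1+\binom d2=d(d-1)+1.
\]
This proves (2). The last statement follows because $d^2<N(d)$ for $d\geq12$.
\end{proof}

\begin{corollary}\label{gap}
Let $S$ be nearly Gorenstein and not Gorenstein, of dimension $d\geq5$. Then either $d$ is odd and $S$ is isomorphic to the second Veronese subsemigroup of $\NN^d$, or $\codim(S)\geq\binom{d+1}2$.
\end{corollary}

\begin{proof}
For $d\geq5$ we have $N(d)-d\geq\binom{d+1}2$. So by Theorem \ref{cubic} we may assume that the index is two. If $\typ(S)>d$, Proposition \ref{count} gives $\codim(S)\geq\binom d2+d$. Otherwise $S$ is the second Veronese subsemigroup of $\NN^d$, which is Gorenstein when $d$ is even.
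\end{proof}

By Example \ref{third} and Proposition \ref{veronese}(2), the number $N(d)$ in Theorem \ref{main}(1) cannot be increased when $d$ is odd, and cannot be increased by more than $d/2$ when $d$ is even. The last example tests the remaining bounds.

\begin{example}
Let $0\leq k\leq d-1$, and assume that $t=d+k$ is odd. Let $G$ be generated by odd elements $\bw_1,\dots,\bw_d$, one on each axis, and by the odd elements $\by_1,\dots,\by_k$ defined by $2\by_i=3\bw_i+\bw_d$. Then
\[
\KK[G]\cong\KK[W_1,\dots,W_d,Y_1,\dots,Y_k]/(Y_i^2-W_i^3W_d:1\leq i\leq k),
\]
because the monomials that are squarefree in the $Y_i$ span the right hand side and give distinct elements of $G$. This ring is a complete intersection with $t$ odd variables and even equations, so the generator of its canonical module is odd. By Proposition \ref{veronese} and its proof, $S=G^{(2)}$ is nearly Gorenstein of type $t$. Its minimal generators are the sums of two generators of $G$ other than $2\by_1,\dots,2\by_k$. Thus
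\[
\codim(S)=\binom t2=\binom d2+kd+\binom k2 .
\]
For $k\geq1$ this exceeds the bound of Proposition \ref{count} by only $k^2-1$, whatever $d$ is. The case $k=0$ shows that Proposition \ref{pairs} and Theorem \ref{local} are sharp for odd $d$, and the case $k=1$ shows that Corollary \ref{gap} is sharp for even $d$. Therefore the least codimension of a nearly Gorenstein simplicial affine semigroup that is not Gorenstein is $\binom d2$ for odd $d\geq3$ and $\binom{d+1}2$ for even $d\geq6$.
\end{example}

\end{document}
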